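\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\map}{\dashrightarrow}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\bir}{\operatorname{Bir}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\src}{\operatorname{Src}}
\newcommand{\spr}{\operatorname{Spr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}

\title{Sources of log canonical centers via vector fields}
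\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $W$ be a smooth projective variety of dimension $n$ and $\Omega$ a
rational $n$-form with no zeros and with simple poles along a smooth divisor
$D$. Suppose that $D$ is disconnected. Then
$$
H^1(W,\omega_W)\cong H^1\bigl(W,\o_W(-D)\bigr)\neq 0,
$$
so, by the hard Lefschetz theorem, $W$ carries a nonzero regular
$(n-1)$-form $\eta$. The quotient $\eta/\Omega$ is a vector field that
vanishes along $D$. It generates a $\gm$-action whose general orbit runs from
one component of $D$ to another. Thus $D$ has exactly two components, they are
birational, and the two residues of $\Omega$ agree up to sign.

This note shows that the same observation proves Koll\'ar's theorem on
sources of log canonical centers \cite[Thm.1]{Kol16}. That theorem extends
adjunction and the Poincar\'e residue map to lc centers of any codimension.
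The ground field is an arbitrary field $k$ of characteristic 0, and the
terminology is fixed in Definition \ref{strata.defn}.

\begin{thm}[Koll\'ar]\label{main.thm}
Let $Z$ be an lc center of an lc pair $(X,\Delta)$, with normalization
$\nu:Z^\nu\to Z$. Choose a dlt model $f:(X',\Delta')\to (X,\Delta)$ and an lc
center $S$ of $(X',\Delta')$ that is minimal among those with image $Z$.
Put $\Delta_S:=\diff^*_S\Delta'$ and $f_S:=f|_S$, and write the Stein
factorization of $S\to Z^\nu$ as $f^\nu_S:S\to \tilde Z_S\to Z^\nu$.
\begin{enumerate}
\item (Sources) All choices of $X'$ and $S$ give pairs $(S,\Delta_S)$ that are
crepant birational over $Z$. Their class is the {\em source}
$\src(Z,X,\Delta)$.
\item (Springs) All choices give varieties $\tilde Z_S$ that are isomorphic
over $Z$. Their class is the {\em spring} $\spr(Z,X,\Delta)$.
\item (Crepant log structure) The pair $(S,\Delta_S)$ is dlt, it is klt over
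the generic point of $Z$, and $K_S+\Delta_S\sim_{\q}f_S^*(K_X+\Delta)$.
\item (Residues) If $m>0$ is sufficiently divisible, then Poincar\'e residues
give isomorphisms
$$
\begin{array}{rcl}
f_S^*\bigl(\omega_X^{[m]}(m\Delta)\bigr)&\cong&\omega_S^{[m]}(m\Delta_S),\\[1ex]
\nu^*\bigl(\omega_X^{[m]}(m\Delta)|_Z\bigr)&\cong&
\bigl((f^\nu_S)_*\omega_S^{[m]}(m\Delta_S)\bigr)^{\bir^c_Z(S,\Delta_S)}.
\end{array}
$$
They are compatible with every crepant birational map over $Z$ between two
choices of $(S,\Delta_S)$.
\item (Galois property) The cover $\tilde Z_S\to Z$ is Galois, and every
element of $\gal(\tilde Z_S/Z)$ is induced by an element of
$\bir^c_Z(S,\Delta_S)$.
\item (Adjunction) Suppose that $\Delta=D+\Delta_1$, where $D$ is a reduced
divisor with normalization $\nu_D:D^\nu\to D$ and $\Delta_1\geq 0$. Let $Z_D$
be an lc center of $(D^\nu,\diff_{D^\nu}\Delta_1)$ with $\nu_D(Z_D)=Z$. Then
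$\src(Z_D,D^\nu,\diff_{D^\nu}\Delta_1)$ and $\src(Z,X,\Delta)$ are crepant
birational by a map that lies over $\nu_D:Z_D\to Z$.
\end{enumerate}
\end{thm}

The main difficulty is to find a birational map between two minimal lc
centers. In \cite[Thm.10]{Kol16} and \cite[Sec.4.4]{Kol13} this is done by an
induction over \'etale neighborhoods in the base. When the boundary becomes
disconnected, one passes to a $\q$-factorial model, runs a minimal model
program using \cite{BCHM10}, follows the connected components of the boundary
through the flips and contractions, and studies the final Mori fiber space.
The method goes back to \cite[Prop.2.1]{Fuj00} and \cite{KK10}. The later
treatments that we know, such as \cite{FS23, Bir24}, also rest on the minimal
model program.

The proof below runs no minimal model program. (The existence of dlt models
does need one, but Theorem \ref{main.thm} starts with a given model.)
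A single use of torsion freeness reduces the problem to proper varieties over
the field $k(Z)$. There the birational map is read off from the orbits of a
$\gm$-action on the given variety. Our maps preserve a fixed pluricanonical
form, so they are automatically crepant and compatible with residues. Besides
resolution and dlt adjunction, we use classical Hodge theory, basic facts on
algebraic groups and Theorem \ref{tf.thm}. We do not construct the biregular
models that \cite{Kol16} calls standard ${\mathbb P}^1$-links; Theorem
\ref{main.thm} does not need them.

Several ingredients are taken from earlier work. Hodge theory on a cyclic
cover is used to produce vector fields on klt Calabi--Yau pairs in
\cite[4.2--4.3]{Xu16}, following Kawamata and Ambro \cite{Amb05}. The way we
exclude $\ga$-actions is due to Iitaka and Ambro; see \cite[3.3]{Xu16}.
Actions of $\gm$ that fix two boundary divisors also appear in \cite{Mor24}.
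Lemma \ref{conn.lem} is Ambro's \cite[4.2]{Amb11} and Lemma \ref{finite.lem}
is the classical argument of Nakamura--Ueno and Deligne. The induction on
boundary components and the derivation of (\ref{main.thm}.4--6) are adapted
from \cite{Kol16}. What seems to be new is that a disconnected boundary forces
a vector field to exist, and that this replaces the Mori fiber space.

Section 2 treats proper Calabi--Yau pairs; the key steps are Lemma
\ref{field.lem} and Proposition \ref{link.prop}. Section 3 applies this to the
fiber of a dlt model over the generic point of $Z$, and compares different
models. Theorem \ref{main.thm} is deduced in Section 4.

\section{Calabi--Yau pairs}

\begin{defn}[Strata and residues]\label{strata.defn}
Varieties are integral but need not be geometrically connected. We use lc, klt
and dlt as in \cite{Kol13}, with effective boundaries. In particular, the
components of an snc divisor are smooth. We count $X$ itself as an lc center
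of $(X,\Delta)$.

A birational map between pairs is {\it crepant} if the log pull-backs of the
two boundaries to a common resolution are equal. The crepant birational
self-maps of $(S,\Delta_S)$ over $Z$ form the group $\bir^c_Z(S,\Delta_S)$.
A {\it dlt model} of $(X,\Delta)$ is a proper, crepant, birational morphism
from a dlt pair. It need not be $\q$-factorial or projective.

Let $(X,\Delta)$ be dlt. Its {\it strata} are $X$ and the irreducible
components of the intersections of components of $\rdown{\Delta}$. We use the
following standard facts; see \cite[Sec.3.9]{Fuj07} and
\cite[Secs.4.1--2]{Kol13}.
\begin{enumerate}
\item The strata are exactly the lc centers. They are normal and $(X,\Delta)$
is snc at their generic points. An intersection of strata is a union of strata.
\item Every stratum $W$ carries a different $\Delta_W:=\diff^*_W\Delta$. The
pair $(W,\Delta_W)$ is dlt and its strata are the strata of $X$ contained
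in $W$.
\item If $m$ is even and $m(K_X+\Delta)$ is Cartier, then the iterated
Poincar\'e residue at the generic point of $W$ extends to an isomorphism
$\omega_X^{[m]}(m\Delta)|_W\cong\omega_W^{[m]}(m\Delta_W)$. Differents and
residues are transitive for chains of strata.
\end{enumerate}
Being dlt is preserved by field extensions and by passing to a generic fiber.
\end{defn}

\begin{defn}\label{cy.defn}
Fix an even $m>0$. An {\it $m$-form} on a variety $W$ of dimension $n$ is a
nonzero rational section of $(\Omega^n_{W/k})^{\otimes m}$.
A {\it Calabi--Yau pair} $(W,\theta)$ is a normal, proper variety with an
$m$-form such that $\Delta_W:=-\frac1m\ddiv\theta$ is effective and
$(W,\Delta_W)$ is dlt. The discrepancy of a divisor $P$ over $W$ is then
$$
a(P)=\tfrac1m\ord_P\theta\geq -1.
\eqno{(\ref{cy.defn}.1)}
$$
By (\ref{strata.defn}.2--3), a stratum $S\subset W$ together with the residue
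$\theta_S$ is again a Calabi--Yau pair.

Two Calabi--Yau pairs are {\it equivalent} if some $k$-birational map between
them takes one form to the other.
\end{defn}

\begin{say}[The cyclic cover]\label{cover.say}
Let $(W,\theta)$ be a Calabi--Yau pair of dimension $n$ over an algebraically
closed field $k$. Write $\theta=u\alpha^{\otimes m}$ with $u\in k(W)$ and
$\alpha$ a rational $n$-form. The field $k(W)(u^{1/m})$ is Galois over $k(W)$
with cyclic group $\mu$. By equivariant resolution it has a smooth, projective
model $Y$ on which $\mu$ acts and for which $\pi:Y\to W$ is a morphism. Set
$\Omega:=u^{1/m}\pi^*\alpha$. Then $\Omega^{\otimes m}=\pi^*\theta$ and $\mu$
acts on $\Omega$ by a character $\chi$. The rational $n$-forms with character
$\chi$ are the $h\Omega$ with $h\in k(W)$.

If $Q\subset Y$ is a prime divisor, then $\ord_Q$ restricts on $k(W)$ to
$e\cdot\ord_P$ for some divisor $P$ over $W$ and some integer $e\geq 1$.
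The ramification formula gives
$$
\ord_Q\Omega=e\bigl(a(P)+1\bigr)-1.
\eqno{(\ref{cover.say}.1)}
$$
Every prime divisor $P\subset W$ arises this way, and then $a(P)=-\delta$ where
$\delta\in[0,1]$ is its coefficient in $\Delta_W$. Thus the polar divisor $E$ of
$\Omega$ is reduced and, by (\ref{strata.defn}.1), $\pi(E)=\rdown{\Delta_W}$.
\end{say}

\subsection*{Linking by $\gm$-actions}{\ }

\begin{lem}\label{field.lem}
Let $(W,\theta)$ be a Calabi--Yau pair over an algebraically closed field such
that $D:=\rdown{\Delta_W}$ is disconnected. Then there is a nonzero derivation
$\xi:\o_W\to\o_W$ such that $\xi(\o_W)\subset I_D$ and $\xi(I_P)\subset I_P$
for every component $P$ of $\Delta_W$.
\end{lem}

Proof. We use the notation of (\ref{cover.say}) and the exact sequence of
$\chi$-eigenspaces
$$
H^0\bigl(Y,\omega_Y(E)\bigr)^\chi\to H^0\bigl(E,\omega_Y(E)|_E\bigr)^\chi
\to H^1(Y,\omega_Y)^\chi.
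$$
The first space is spanned by $\Omega$. Indeed, let $h\Omega$ be an element of
it. For a prime divisor $P\subset W$, the coefficient of $Q$ in
$\ddiv\Omega+E$ is less than $e$ by (\ref{cover.say}.1). So $h$ has no pole
along $P$, and hence $h$ is constant.

Since $D$ is disconnected, $E$ is the disjoint union of two nonempty,
$\mu$-invariant divisors, and $\Omega$ has nonzero restriction to each. Thus
the second space has dimension $\geq 2$, and so $H^1(Y,\omega_Y)^\chi\neq 0$.
By the hard Lefschetz theorem, the class of a $\mu$-invariant ample divisor
gives an equivariant isomorphism $H^0(Y,\Omega_Y^{n-1})\cong H^1(Y,\omega_Y)$.
We obtain a regular $(n-1)$-form $\eta\neq 0$ on $Y$ with character $\chi$. Set
$$
\xi(h):=\frac{dh\wedge\eta}{\Omega}\qquad\mbox{for } h\in k(W).
$$
The right hand side is $\mu$-invariant, so $\xi$ is a derivation of $k(W)$.
It is nonzero since the $dh$ span the rational 1-forms on $Y$.

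Let $P\subset W$ be a prime divisor with coefficient $\delta$, so that
$\ord_Q\Omega=e(1-\delta)-1$. If $h$ is regular along $P$, then $dh\wedge\eta$
is regular along $Q$. If $h$ vanishes along $P$, then $dh\wedge\eta$ vanishes to
order $\geq e-1$ along $Q$. Therefore
$$
\ord_Ph\geq 0\ \Rightarrow\ \ord_P\xi(h)>\delta-1
\qquad\mbox{and}\qquad
\ord_Ph\geq 1\ \Rightarrow\ \ord_P\xi(h)\geq\delta.
$$
As $W$ is normal and $\delta\geq 0$, the first implication shows that
$\xi(\o_W)\subset\o_W$. For $\delta=1$ it shows that $\xi(\o_W)\subset I_D$.
The second gives $\xi(I_P)\subset I_P$ if $\delta>0$. \qed

\begin{prop}\label{link.prop}
Let $(W,\theta)$ be a Calabi--Yau pair over $k$ such that
$D:=\rdown{\Delta_W}$ is disconnected. Then $D$ has exactly two irreducible
components $D_1,D_2$, and $(D_1,\theta_{D_1})$ is equivalent to
$(D_2,\theta_{D_2})$.
\end{prop}

Proof. Replacing $k$ by $H^0(W,\o_W)$, we may assume that $W$ is geometrically
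integral. We work over $\bar k$ until the last paragraph.

The automorphisms of $W$ form a group scheme, locally of finite type, whose
Lie algebra consists of the derivations of $\o_W$ \cite{MO67}. Consider the
closed subgroup that preserves $\supp\Delta_W$ and is the identity on $D$, and
let $G$ be its identity component. In characteristic 0 it is smooth, so
$\dim G>0$ by Lemma \ref{field.lem}. If $x\in D$ is a closed point, then $G$
acts faithfully on $\o_{W,x}/{\mathfrak m}_x^N$ for $N\gg 0$. Thus $G$ is linear,
and so it is either a torus or it contains $\ga$.

Let $H\subset G$ be any subgroup isomorphic to $\ga$ or $\gm$. It acts
faithfully, hence generically freely. By Rosenlicht's theorems on quotients
and cross sections \cite[Thms.2 and 10]{Ros56}, there is an invariant, dense,
open subset $U\cong B\times H$, with $H$ acting by translation on the second
factor. We can choose $U$ smooth and disjoint from $\supp\Delta_W$. Let $t$ be
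the standard coordinate on $H\subset{\mathbb P}^1$. Since $\theta$ has no zeros
or poles on $U$, we have
$$
\theta=t^j\Bigl(\frac{dt}{t}\Bigr)^{\otimes m}\otimes\beta
$$
for an $m$-form $\beta$ on $B$ and an integer $j$, where $j=m$ if $H=\ga$.
The orders of $\theta$ along $B\times\{0\}$ and $B\times\{\infty\}$ are $j-m$
and $-j-m$. Both are $\geq -m$ by (\ref{cy.defn}.1), so $j=0$. Hence $H=\gm$
and $G$ is a torus. Fix one such $H$.

Let $P$ be a component of $D$ and $v:=\ord_P$. Since $H$ acts trivially on $P$,
an $H$-eigenfunction $h$ with $v(h)=0$ has weight 0, as we see by restricting
it to $P$. Taking $h=t$ shows that $v(t)\neq 0$. Taking
$h=t^{v(b)}b^{-v(t)}$ shows that $v(b)=0$ for every nonzero $b\in\bar k(B)$.
So $v$ is the order along $B\times\{0\}$ or along $B\times\{\infty\}$.
It follows that $D$ has exactly two components $D_1,D_2$, and that restriction
gives isomorphisms
$$
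\bar k(D_1)\ \stackrel{\cong}{\longleftarrow}\ \bar k(B)\
\stackrel{\cong}{\longrightarrow}\ \bar k(D_2).
\eqno{(\ref{link.prop}.1)}
$$
Since $m$ is even, both residues of $\theta$ correspond to $\beta$.

It remains to descend to $k$. As $D$ is disconnected over $k$, each $D_i$ is
defined over $k$. The torus $G$ preserves $\bar k(B)=\bar k(W)^H$, and it acts
trivially on this field by (\ref{link.prop}.1). So $\bar k(B)=\bar k(W)^G$.
Since $G$ is defined over $k$, this subfield is stable under $\gal(\bar k/k)$,
and the maps (\ref{link.prop}.1) are Galois equivariant. Taking invariants
gives the required isomorphism $k(D_1)\cong k(D_2)$. \qed

\begin{thm}\label{minimal.thm}
Any two minimal strata of a Calabi--Yau pair $(W,\theta)$ are equivalent.
\end{thm}

Proof. Set $D:=\rdown{\Delta_W}$. If $D$ is empty, then $W$ is the only stratum.
If $D$ is disconnected, use Proposition \ref{link.prop}. Suppose that $D$ is
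connected. By induction on the dimension, the minimal strata in each component
$D_i$ of $D$ belong to a single equivalence class. If $D_i$ meets $D_j$, then
$D_i\cap D_j$ contains a minimal stratum, so the two classes agree. Hence all
of them agree. \qed
\medskip

The next lemma is needed only for (\ref{main.thm}.4). It is a known case of
the finiteness of pluricanonical representations; see \cite{NU73},
\cite[Sec.14]{Uen75} and \cite{FG14}. With the cover $Y$ at hand, the usual
proof is short.

\begin{lem}\label{finite.lem}
Let $(W,\theta)$ be a Calabi--Yau pair with $\rdown{\Delta_W}=0$ and
$H^0(W,\o_W)=k$. The constants $c\in k^*$ such that $\phi^*\theta=c\theta$ for
some $k$-birational self-map $\phi$ of $W$ form a finite group.
\end{lem}

Proof. We may assume that $k=\bar k$. In (\ref{cover.say}) we now have $E=0$,
so $\Omega$ is regular. If $\phi^*\theta=c\theta$, then $\phi^*u/u$ is an $m$th
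power in $k(W)$. So $\phi$ lifts to a birational self-map $\psi$ of $Y$, and
$\psi^*\Omega=\lambda\Omega$ with $\lambda^m=c$.

These data are defined over a finitely generated field. Choose any embedding of
it into ${\mathbb C}$. The integral $\int_Y\Omega\wedge\bar\Omega$ is nonzero
and invariant under $\psi$, so $|\lambda|=1$. The graph of $\psi$ acts on
$H^n(Y,{\mathbb Z})$, and $[\Omega]\neq 0$ is an eigenvector with eigenvalue
$\lambda$. Thus $\lambda$ is an algebraic integer of degree at most the Betti
number $b_n(Y)$. Varying the embedding, all its conjugates have absolute
value 1. There are only finitely many such numbers. \qed

\section{Strata over an lc center}

\begin{notation}\label{rel.not}
Let $(X,\Delta)$ and $Z$ be as in Theorem \ref{main.thm} and set $F:=k(Z)$.
Choose an even $m>0$ such that ${\mathcal L}:=\omega_X^{[m]}(m\Delta)$ is
locally free, and an $m$-form $\theta$ that generates ${\mathcal L}$ at the
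generic point of $Z$. Let $M$ be its divisor as a rational section of
${\mathcal L}$. We use the same $\theta$ on all birational models of $X$.

Let $f:(X',\Delta')\to(X,\Delta)$ be a dlt model. If $W\subset X'$ is a stratum
and $Z\subset f(W)$, then $\theta$ has a residue $\theta_W$ and, by
(\ref{strata.defn}.3),
$$
\ddiv\theta_W+m\Delta_W=(f|_W)^*M.
\eqno{(\ref{rel.not}.1)}
$$
We say that $W$ is {\it over $Z$} if $f(W)=Z$.

Formula (\ref{rel.not}.1) also computes the log pull-back of $\Delta_W$ to any
resolution of $W$. This gives the following criterion for strata $W_1,W_2$
over $Z$, possibly on different dlt models.
\medskip

(\ref{rel.not}.2) {\it A birational map $\phi:W_1\map W_2$ over $Z$ is crepant
iff the function $\phi^*\theta_{W_2}/\theta_{W_1}$ has no zeros or poles on a
common resolution.}
\medskip

Fix a nonzero top degree differential form $\tau$ of $F/k$. If $W$ is over $Z$,
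then its generic fiber $W_F$, together with the relative form
$\theta_W/\tau^{\otimes m}$, is a Calabi--Yau pair over $F$. Its strata are the
generic fibers of the strata over $Z$ contained in $W$. An equivalence between
two such pairs is the same as a birational map $\phi:W_1\map W_2$ over $Z$ with
$\phi^*\theta_{W_2}=\theta_{W_1}$.
\end{notation}

We need the log canonical form of Koll\'ar's torsion freeness theorem. It is
usually stated over an algebraically closed field; the general case follows by
flat base change.

\begin{thm}[{\cite[3.2]{Amb03}, \cite[3.4]{Amb11}, \cite[6.3]{Fuj11}}]
\label{tf.thm}
Let $(Y,\Theta)$ be an snc pair with coefficients in $[0,1]$, $h:Y\to X$ a
proper morphism and $N$ a Cartier divisor with $N\sim_{\q,h}K_Y+\Theta$.
Then the support of a nonzero local section of $R^ih_*\o_Y(N)$ contains the
generic point of the image of some stratum of $(Y,\Theta)$. \qed
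\end{thm}

\begin{lem}\label{conn.lem}
Let $V\subset X'$ be the union of the strata over $Z$. Then $V_F$ is
geometrically connected over $F$.
\end{lem}

Proof. We may assume that $Z\neq X$ and, after shrinking $X$, that $Z$ contains
no smaller lc center. Let $g:\tilde X\to X'$ be a log resolution and
$h:=f\circ g$. Choose it so that $h^{-1}(Z)$ is a divisor whose union with the
log pull-back $\tilde\Delta$ is snc. Let $T$ be the sum of the components of
$h^{-1}(Z)$ that have coefficient 1 in $\tilde\Delta$. By the snc condition, an
lc center of $(\tilde X,\tilde\Delta)$ that maps into $Z$ is an intersection
component of divisors of which at least one is in $T$. In particular $g(T)=V$.

Write $\tilde\Delta=T+\Theta-A$, where $A$ is the round-up of the negative part
of $\tilde\Delta$. Then $A$ is effective and $h$-exceptional, $\Theta$ has
coefficients in $[0,1]$, and $A-T\sim_{\q,h}K_{\tilde X}+\Theta$. No stratum of
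$(\tilde X,\Theta)$ maps into $Z$. So, by Theorem \ref{tf.thm}, the last map in
the exact sequence
$$
\o_X=h_*\o_{\tilde X}(A)\to h_*\o_T(A|_T)\to R^1h_*\o_{\tilde X}(A-T)
$$
is zero. The first map is thus onto, and it factors through
$\o_Z\to h_*\o_T\subset h_*\o_T(A|_T)$. Therefore $h_*\o_T=\o_Z$. So $T_F$ is
geometrically connected, and so is its image $V_F$. \qed

\begin{cor}\label{onemodel.cor}
Let $L/F$ be a finite extension. As $S$ runs through the minimal strata of $X'$
over $Z$, the irreducible components of the $S_F\times_FL$ are all equivalent
as Calabi--Yau pairs over $L$.
\end{cor}

Proof. The connected components of the $W_F\times_FL$, for $W$ over $Z$, are
Calabi--Yau pairs over $L$, and their minimal strata are the varieties in the
statement. By Theorem \ref{minimal.thm}, each such component determines one
equivalence class. Two components that meet have a common stratum by
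(\ref{strata.defn}.1), so they determine the same class. Their union is
$V_F\times_FL$, which is connected by Lemma \ref{conn.lem}. \qed
\medskip

It remains to compare different dlt models. We lift a stratum to a common
resolution, as in \cite[Sec.4]{Fuj00}, and push it down again using a standard
property of monomial valuations. A related comparison appears in
\cite[Sec.5]{UI26}.

\begin{prop}\label{twomodels.prop}
Let $(X_1,\Delta_1)$ and $(X_2,\Delta_2)$ be dlt models of $(X,\Delta)$. There
are minimal strata $S_i\subset X_i$ over $Z$ whose generic fibers are
equivalent over $F$.
\end{prop}

Proof. Shrink $X$ so that $\theta$ generates ${\mathcal L}$. By Corollary
\ref{onemodel.cor}, the minimal strata of $X_i$ over $Z$ have a common dimension
$d_i$. We may assume that $d_1\leq d_2$. Take a common resolution
$g_i:\tilde X\to X_i$ on which the exceptional divisors and the preimages of
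the $\supp\Delta_i$ form an snc divisor. The strata of $\tilde X$ are defined
using the divisors along which $\theta$ has a pole of order $m$.

Choose a minimal stratum $S_1\subset X_1$ over $Z$ and a chain of strata
$X_1=W_0\supset\cdots\supset W_r=S_1$, each a divisor in the previous one.
We claim that each $W_i$ is the birational image of a stratum
$\tilde W_i\subset\tilde X$ with the same residue. Given $\tilde W_i$, the map
$\tilde W_i\to W_i$ is an isomorphism over the generic point of $W_{i+1}$,
since $W_i$ is normal. The residue has a pole of order $m$ along the birational
transform of $W_{i+1}$, so this transform is the required stratum
$\tilde W_{i+1}$.

Set $\tilde S:=\tilde W_r$ and $S_2:=g_2(\tilde S)$. Then $S_2$ is an lc center
over $Z$ of dimension $\leq d_1\leq d_2$. So it is minimal, and
$\tilde S\to S_2$ is generically finite. We show that this map is birational
and preserves the residue.

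Let $R\subset\tilde R$ be the local rings of $X_2$ and $\tilde X$ at the generic
points of $S_2$ and $\tilde S$. Local equations of the boundary components give
regular systems of parameters $x_1,\dots,x_r\in R$ and
$y_1,\dots,y_r\in\tilde R$. By the snc condition,
$x_i=(\mbox{unit})\cdot\prod_jy_j^{a_{ij}}$. Let $dz$ be the wedge product of
the differentials of elements of $R$ that lift a transcendence basis of
$k(S_2)/k$. Then
$$
\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_r}{x_r}\wedge dz=
\bigl(\det(a_{ij})+\epsilon\bigr)\,
\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_r}{y_r}\wedge dz
$$
with $\epsilon$ in the maximal ideal of $\tilde R$. Up to units, $\theta$ is the
$m$th power of each of the two logarithmic forms in this formula. Therefore
$\det(a_{ij})\neq 0$ and
$\theta_{\tilde S}=\det(a_{ij})^m\cdot g_2^*\theta_{S_2}$.

Let $v$ be the monomial valuation on $\tilde R$ for which the $v(y_j)$ are
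chosen positive, real and linearly independent over $\q$. The $v(x_i)$ then have
the same properties. Modulo a high power of the maximal ideal, a nonzero
element of $R$ is a sum of distinct monomials in the $x_i$ with unit
coefficients, and these terms have distinct values. So the element is a unit
times a monomial, plus something of larger value. It follows that $v$ has
residue field $k(S_2)$ and value group $\sum{\mathbb Z}\,v(x_i)$. The same
argument for $\tilde R$ gives $k(\tilde S)$ and $\sum{\mathbb Z}\,v(y_j)$.
Hence $k(\tilde S)=k(S_2)$ and $\det(a_{ij})=\pm1$. As $m$ is even, the residues
agree. \qed

\section{Sources and springs}

We now prove Theorem \ref{main.thm}, keeping Notation \ref{rel.not}. Set
$L:=H^0(S_F,\o_{S_F})$. This is the algebraic closure of $F$ in $k(S)$, and
$\tilde Z_S$ is the normalization of $Z$ in $L$. Write
$\Gamma:=\bir^c_Z(S,\Delta_S)$.

\begin{say}[Proof of (\ref{main.thm}.1--3)]\label{unique.say}
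By Corollary \ref{onemodel.cor} for the trivial extension and by Proposition
\ref{twomodels.prop}, any two choices $S_1,S_2$ are related by a birational map
over $Z$ that takes $\theta_{S_2}$ to $\theta_{S_1}$. It is crepant by
(\ref{rel.not}.2), which proves (\ref{main.thm}.1). It identifies the algebraic
closures of $F$ in the two function fields, which proves (\ref{main.thm}.2).

By (\ref{strata.defn}.2) and the minimality of $S$, the pair $(S,\Delta_S)$ is
dlt and has no lc center dominating $Z$ other than $S$. Together with
(\ref{rel.not}.1) this is (\ref{main.thm}.3). \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm}.5)]\label{galois.say}
Write $L\otimes_FL=\prod_jL_j$ as a product of fields, viewed as extensions of
$L$ through the second factor. The components of $S_F\times_FL$ are the
$S_F\times_LL_j$, with fields of constants $L_j$. By Corollary
\ref{onemodel.cor} they are birational over $L$, so the $L_j$ are isomorphic
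over $L$. One of them is $L$ itself, hence all are. Thus $L/F$ is Galois.

The components are therefore copies $S^\sigma$ of $S_F$, with the same form,
indexed by $\sigma\in\gal(L/F)$. Here $S^\sigma$ is an $L$-variety through
$\sigma:L\to L=H^0(S_F,\o_{S_F})$. An equivalence $S^\sigma\map S^{\rm id}$ over
$L$ is a birational self-map $\gamma_\sigma$ of $S$ over $Z$ such that
$$
\gamma_\sigma^*|_L=\sigma\qquad\mbox{and}\qquad
\gamma_\sigma^*\theta_S=\theta_S.
$$
By (\ref{rel.not}.2), $\gamma_\sigma\in\Gamma$. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm}.4)]
Let $\gamma\in\Gamma$. By (\ref{rel.not}.2), $\gamma^*\theta_S=c\,\theta_S$ for
some $c\in L^*$. If $\gamma^*|_L=\sigma$, then $\gamma_\sigma^{-1}\circ\gamma$
is a birational self-map of $S_F$ over $L$ with the same multiplier $c$. So $c$
lies in the finite group that Lemma \ref{finite.lem} attaches to $S_F$ over $L$.
Let $r$ be any multiple of its order, and replace $m$ by $rm$ and $\theta$ by
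$\theta^{\otimes r}$. Now $\Gamma$ fixes $\theta_S$.

The first isomorphism is (\ref{strata.defn}.3); it sends $f_S^*\theta$ to
$\theta_S$. A crepant birational map over $Z$ from $S$ to another choice differs
from the map found in (\ref{unique.say}) by an element of $\Gamma$. So it
preserves the residue of $\theta$, and hence it commutes with these
isomorphisms. Pushing forward, we get a $\Gamma$-equivariant isomorphism
$$
\nu^*({\mathcal L}|_Z)\otimes(f^\nu_S)_*\o_S\cong
(f^\nu_S)_*\omega_S^{[m]}(m\Delta_S),
$$
where on the left $\Gamma$ acts only on the second factor. That factor is the
integral closure of $\o_{Z^\nu}$ in $L$, so by (\ref{main.thm}.5) its sheaf of
invariants is $\o_{Z^\nu}$. This gives the second isomorphism. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm}.6)]
Let $D_0^\nu$ be the component of $D^\nu$ that contains $Z_D$, and let
$D_0'\subset X'$ be the birational transform of its image. Then $D_0'$ is a
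stratum of $X'$. The differents on $D_0'$ and on $D_0^\nu$ are defined by the
same residue map, so $(D_0',\Delta_{D_0'})$ is a dlt model of
$(D_0^\nu,\diff_{D_0^\nu}\Delta_1)$.

Let $S$ be a minimal stratum of $D_0'$ over $Z_D$. Since $Z_D\to Z$ is finite, a
subvariety of $S$ dominates $Z_D$ iff it dominates $Z$. By
(\ref{strata.defn}.2), $S$ is thus a minimal stratum of $X'$ over $Z$, and by
(\ref{strata.defn}.3) the two differents on $S$ agree. So the pair
$(S,\Delta_S)$ represents both sources, and $S\to Z$ factors through
$\nu_D:Z_D\to Z$. By (\ref{main.thm}.1), applied to $X$ and to $D_0^\nu$, the
claim holds for all other representatives. \qed
\end{say}

\end{document}
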